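\documentclass[aps,prb,twocolumn,floats]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Finite-range atomic basis sets with an optimal exponential
rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A fictitious pressure can control the range of numerical atomic orbitals,
but lowering it does not lead to a complete basis.
We give a scheme in which the pressure determines the number and the shapes
of the orbitals, through one diagonalization per angular momentum, and
supplies an upper bound on the energy error.
For Coulomb potentials and piecewise analytic pseudopotentials, we prove
that the band-energy error per atom with $n$ orbitals per atom is at most
$C\exp(-cn^{1/3})$, independently of system size and of any gap.
The orbital range stays fixed at any value above the covering radius of the
structure.
No range below that radius suffices, and no transferable basis of any kind
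can improve the exponent $1/3$.
\end{abstract}

\maketitle

Density functional calculations \cite{KohnSham} whose cost is proportional
to the number $N$ of atoms \cite{Goedecker} need basis functions that are
both few and short ranged.
Numerical atomic orbitals meet these needs well at moderate accuracy.
It has remained unclear how to generate them so that any prescribed accuracy
is guaranteed, and how many orbitals, of what range, that accuracy requires.

Strictly confined orbitals go back to Sankey and Niklewski \cite{Sankey},
and were later given split-valence partners and soft confinement
\cite{Artacho,Junquera}.
Anglada, Soler, Junquera, and Artacho \cite{Anglada} controlled their range
with a fictitious pressure $P$, by a simplex search for the minimum of the
enthalpy $E+PV$, with $V$ the summed volume of the orbitals.
That search has several local minima.
Moreover, the number of orbitals is fixed beforehand, so that an error
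remains at $P=0$: 40 meV per atom for Si and 0.32 eV for Au, with
double-$\zeta$ polarized bases.
Later hierarchies use energy minimization \cite{Ozaki,Blum}, fits to
reference states \cite{Spillage,Cances,Huang}, or radial moments of confined
atoms \cite{Pan}, and their convergence is assessed by benchmarks.
There are rigorous a priori estimates for Gaussians \cite{Bachmayr}, and a
posteriori bounds that assume a gap \cite{Dupuy}.
For finite-range orbitals the closest result is that of Chen and Schneider
\cite{ChenSchneider}, whose estimates for polynomial-type radial functions
are algebraic, of arbitrarily high order.
To our knowledge, the best rate proved for general three-dimensional
problems with Coulomb singularities is $\exp(-cn^{1/4})$, for $hp$ finite
elements and a fixed system \cite{Maday}.

Here we let the pressure select the whole basis.
We replace the enthalpy by an upper bound whose global minimum can be found
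exactly, and we prove that the resulting orbitals converge as
$\exp(-cn^{1/3})$ at fixed range, uniformly in $N$.
We then show that both the exponent and the admissible range are optimal.
All results are analytical, and no numerical tests are reported.

We use atomic units and omit spin.
Consider a periodic cell with $N$ centers ${\bf R}_I$ in an arbitrary
arrangement.
The centers, images included, are at least $d$ apart.
The covering radius $r_0$ is the largest distance from a point of space to
its nearest center.
Vacuum regions, as around a molecule, can be covered with centers that carry
no nucleus.
The orbitals come in complete shells $R_{l\zeta}(r)Y_{lm}$ and vanish beyond
a fixed radius $r_c>r_0$.
Each has volume $v=4\pi r_c^3/3$, so the orbital volume per atom is $V=nv$.
We write the formulas for one species.
With several, each is treated separately and the bounds are averaged.

The Hamiltonian is real and of the Kleinman-Bylander form \cite{KB},
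\begin{equation}
H=-\tfrac12\nabla^2+U+\sum_{I,k}\lambda_{Ik}
|\beta_{Ik}\rangle\langle\beta_{Ik}| .
\end{equation}
Each atom has matching radii $b_1<\dots<b_s<d/2$, and its projectors vanish
beyond $b_s$.
The all-electron case has $s=0$, $b_0=0$, and no projectors.
Fix $\delta>0$ with $r_0+2\delta\le r_c$ and $b_s+3\delta\le d/2$.
The $2\delta$-neighborhood of the Voronoi cell of an atom then avoids all
other cores.
The matching spheres cut this neighborhood into $s+1$ zones.

Let ${\bf x}$ be the position relative to the atom and $r=|{\bf x}|$.
The Kustaanheimo-Stiefel map \cite{KS} is
\begin{equation}
{\bf x}=y^\dagger\boldsymbol{\sigma}y,\qquad r=|y|^2,\qquad
y\in\mathbb{C}^2=\mathbb{R}^4,
\label{lift}
\end{equation}
where $\boldsymbol{\sigma}$ are the Pauli matrices.
It turns a function of ${\bf x}$ into a function of $y$, which we call its
lift.
We assume that, in each zone, the lifts $F$ of $rU$ and of the projectors
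satisfy
\begin{equation}
|\partial_y^\alpha F|\le\Lambda^{|\alpha|+1}|\alpha|!
\quad\mbox{for all }\alpha .
\label{regular}
\end{equation}
Any function that is analytic in $x_1,x_2,x_3$, and $r$ on the closed zone
has this property.
The assumption therefore admits Coulomb singularities, as well as
pseudopotentials made by joining analytic pieces at core radii, as in the
Troullier-Martins construction \cite{TM}.

Unless stated otherwise, $C$ and $c$ denote positive constants that depend
only on $d$, $r_c$, $\delta$, the $b_j$, $\Lambda$, and on bounds for the
chemical potential $\mu$, the strengths $\lambda_{Ik}$, and the numbers of
projectors and occupied states per atom.
They do not depend on $N$, on $P$, on the atomic positions, or on a gap.

Let $\psi_i$ be the normalized eigenstates, with energies
$\epsilon_1\le\epsilon_2\le\dots$, of which $M$ do not exceed $\mu$.
Write $\|u\|_1^2=\int(|u|^2+|\nabla u|^2)$.
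Since $|U|\le\Lambda/r$, Hardy's inequality allows us to add a constant to
$H$ and $\mu$ so that
\begin{equation}
\tfrac14\|u\|_1^2\le\langle u|H|u\rangle\le A\|u\|_1^2,
\qquad \epsilon_1\ge\mu/2,
\label{form}
\end{equation}
with $A\le C$.
A basis that spans a space $X$ gives energies $\epsilon_i^X\ge\epsilon_i$,
taken as infinite for $i>\dim X$.
The error per atom in the band energy $\sum_{\rm occ}(\epsilon_i-\mu)$ is
\begin{equation}
\Delta=\frac1N\sum_{i\le M}
\left[\min(\epsilon_i^X,\mu)-\epsilon_i\right].
\label{Delta}
\end{equation}

The generation scheme starts from the occupied states of a reference system.
Given $P\le e^{-6}$, set $p=\lceil\ln(1/P)\rceil$.
Let $\chi_I$ be the characteristic function of the Voronoi cell of atom $I$,
convolved $p+1$ times with the uniform distribution on a ball of radius
$\delta/(p+1)$.
These are cutoffs of the Ehrenpreis type \cite{Hormander}.
With their periodic images they add up to one.
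Each vanishes farther than $\delta$ from its cell and equals one for
$r\le d/2-\delta$.
Its directional derivatives of order $k\le p$ are bounded by
$(3p/\delta)^k$, because each derivative can be placed on a different ball,
where it has total variation $3(p+1)/2\delta$.

We cut the states into atomic pieces,
\begin{equation}
f_{iI}=\chi_I\psi_i=\sum_{lm}f_{iIlm}(r)Y_{lm},
\end{equation}
and form for each $l$ the radial operator
\begin{equation}
T_l=\frac{4Az}{N(2l+1)}\sum_{i\le M}\sum_{I,m}|f_{iIlm})(f_{iIlm}| .
\label{T}
\end{equation}
Here $z\le(1+2r_c/d)^3$ is the largest number of orbital spheres that share
a point.
The round brackets denote the scalar product that $\|\cdot\|_1$ induces on
radial functions of angular momentum $l$ that vanish at $r_c$.
Let $R_{l\zeta}$ and $t_{l\zeta}$ be the eigenfunctions and eigenvalues of
$T_l$.
{\em The basis consists of the shells with $t_{l\zeta}>Pv$.}

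Our main result is that this basis satisfies
\begin{align}
\Delta+PV&\le\sum_{l\zeta}(2l+1)\min(t_{l\zeta},Pv)
\label{certificate}\\
&\le CP\ln^3(1/P),
\label{enthalpy}
\end{align}
and consequently
\begin{equation}
n\le C\ln^3(1/P),\qquad \Delta\le C\exp(-cn^{1/3}).
\label{rate}
\end{equation}
The right side of Eq.~(\ref{certificate}) is known as soon as the basis has
been generated.
Since the range is fixed, the Hamiltonian matrix has at most $C\ln^6(1/P)$
nonzero elements per atom.

Diagonalizing an atomic density matrix is the idea behind atomic natural
orbitals \cite{Almlof} and their partitioned and localized variants
\cite{Natural}.
Joining optimal local spaces with a partition of unity is familiar from
generalized finite elements \cite{GFEM}, and gradient norms have been used
to fit orbitals \cite{Spillage,Cances,Huang}.
What we add is a combination for which the eigenvalues bound the enthalpy,
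together with the rate (\ref{rate}) and its optimality.

We prove Eq.~(\ref{certificate}) first, starting from a Rayleigh-Ritz trace
estimate of the kind studied in Ref.~[\onlinecite{Knyazev}].
In the scalar product $\langle u|H|u'\rangle$, the operator $H^{-1}$ is
positive and compact, and its compression to $X$ has eigenvalues
$1/\epsilon_i^X$.
Let $D_i$ be the distance from $\psi_i$ to $X$ in this product.
The operator $H^{-1}$ dominates its rank-$M$ part on the occupied states,
and the compression of that part has trace
$\sum_{i\le M}\epsilon_i^{-1}(1-D_i^2/\epsilon_i)$.
By the min-max principle,
\begin{equation}
\sum_{i\le M}\left(\frac1{\epsilon_i}-\frac1{\epsilon_i^X}\right)
\le\sum_{i\le M}\frac{D_i^2}{\epsilon_i^2}.
\label{ritz}
\end{equation}
Each bracket in Eq.~(\ref{Delta}) is at most
$\mu^2(1/\epsilon_i-1/\epsilon_i^X)$.
With $\epsilon_i\ge\mu/2$ this gives $N\Delta\le4\sum_iD_i^2$.

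Now take any set of shells of range at most $r_c$.
Let $\Pi$ be the one-center projector on them, orthogonal for $\|\cdot\|_1$,
with radial blocks $\Pi_l$.
The function $\sum_I\Pi f_{iI}$, with each term placed on its atom and
repeated periodically, belongs to $X$.
It differs from $\psi_i$ by a sum with at most $z$ nonzero terms at any
point.
Hence $D_i^2\le Az\sum_I\|(1-\Pi)f_{iI}\|_1^2$, and
\begin{align}
\Delta&\le\frac{4Az}{N}\sum_{i,I}\|(1-\Pi)f_{iI}\|_1^2\nonumber\\
&=\sum_l(2l+1)\,{\rm Tr}\,(1-\Pi_l)T_l .
\label{local}
\end{align}
Adding the volume term bounds $\Delta+PV$ by
\begin{equation}
\mathcal{H}[\Pi]=\sum_l(2l+1)\,{\rm Tr}
\left[T_l+\Pi_l(Pv-T_l)\right].
\label{functional}
\end{equation}
This functional is linear in $\Pi_l$.
Its global minimum, over all numbers and shapes of shells, is reached when
$\Pi_l$ projects on the negative eigenspace of $Pv-T_l$.
That is our selection rule, and the minimum value is the right side of
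Eq.~(\ref{certificate}).
This argument needs only Eq.~(\ref{form}), so it also covers
pseudopotentials that violate Eq.~(\ref{regular}).

To prove Eq.~(\ref{enthalpy}) it is enough to find one set of shells with a
small value of $\mathcal{H}$.
We use
\begin{equation}
(b_j-r)_+\,r^k\,Y_{lm},\qquad 0\le l\le k\le q,
\label{poly}
\end{equation}
where $1\le j\le s+1$, $b_{s+1}=r_c$, and $(a)_+=\max(a,0)$.
For each $j$ there are $\sum_{k\le q}(k+1)^2=1,5,14,30,\dots$ functions,
the shell pattern of correlation-consistent and radial-moment bases
\cite{Dunning,Pan}.
The shorter orbitals, with $j\le s$, play the role of split-valence
functions \cite{Artacho}.
Let $\kappa_{iI}$ be the norm $\|\psi_i\|_1$ restricted to the ball
$r<r_c$ around atom $I$.
We will show that, for some $q\le Cp$, the projector on the set (\ref{poly})
satisfies
\begin{equation}
\|(1-\Pi)f_{iI}\|_1\le C\kappa_{iI}\,p^5e^{-p}.
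\label{approx}
\end{equation}
The indices $i$ and $I$ are dropped during the proof, which has four steps.

The first step removes the nuclear cusp, following Fournais {\em et al.}
\cite{Fournais}.
Under the map (\ref{lift}), $\nabla_y^2=4r\nabla_x^2$,
$\nabla_yu\cdot\nabla_yu'=4r\,\nabla_xu\cdot\nabla_xu'$, and $d^4y$ becomes
$(\pi/4r)\,d^3x$.
By Hardy's inequality, the lift of $\psi$ and its gradient therefore have
$L^2$ norms at most $C\kappa$ on $|y|^2<r_c$.
In each zone the lift solves
\begin{equation}
\nabla_y^2\psi=8r(U-\epsilon)\psi
+8r\sum_k\lambda_k\langle\beta_k|\psi\rangle\beta_k .
\label{lifted}
\end{equation}
The equation holds weakly across $y=0$, since a point has zero capacity in
$\mathbb{R}^4$.
We use the interior analytic estimate for elliptic equations
\cite{MorreyNirenberg}: if $\nabla^2u=Fu+F'$ in a ball, $F$ and $F'$ obey
bounds of the form (\ref{regular}), and $\|u\|_{L^2}\le1$, then $u$ obeys
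such bounds in the ball of half the radius, with a constant that depends
only on the radius and on the given bounds.
Since $|\langle\beta_k|\psi\rangle|\le C\kappa$, we obtain
\begin{equation}
|\partial_y^\alpha\psi|\le\kappa\,C^{|\alpha|+1}|\alpha|!
\label{analytic}
\end{equation}
on the support of $\chi$, outside any fixed neighborhood of the matching
spheres.

The second step treats a matching sphere $r=b_j$.
We claim that the restrictions of $\psi$ to its inner and outer sides
continue analytically to functions $\psi_j^-$ and $\psi_j^+$ on a full shell
$|r-b_j|<h$, where both obey Eq.~(\ref{analytic}), with $h\ge c$.
Away from the origin we may work with ${\bf x}$.
With the numbers $\langle\beta_k|\psi\rangle$ held fixed, the equation has
the form
\begin{equation}
\nabla^2\psi=G({\bf x},\psi),
\label{system}
\end{equation}
where $G$ is analytic on each side up to the sphere.
The right side is square integrable, so $\psi$ lies in the Sobolev space
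$H^2$ near the sphere, with norm at most $C\kappa$.

We apply a parameter argument of a standard type \cite{Angenent}.
In a thin shell around the sphere, let $\Phi_\omega$ rotate each sphere of
radius $r$ by the rotation vector $g(r)\omega$.
Here $g$ is smooth, equal to one near $b_j$, and zero near the faces of the
shell.
The function $\psi\circ\Phi_\omega$ solves a Dirichlet problem whose
boundary values do not depend on $\omega$.
No point is moved across the matching sphere, so the operator of this
problem, as a map from $H^2$ to $L^2$, extends holomorphically to small
complex $\omega$.
If the shell is thin enough, Poincar\'e's inequality makes its linearization
at $\omega=0$ invertible.
The implicit function theorem then gives a locally unique solution that is
holomorphic in $\omega$ with values in $H^2$.
By continuity, it equals $\psi\circ\Phi_\omega$ for small real $\omega$.

Take the traces of $\psi$ and $\partial_r\psi$ on the sphere.
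Cauchy's estimates in $\omega$ show that the $k$th power of any component of
the angular momentum, applied to these traces, has $L^2$ norm at most
$\kappa C^{k+1}k!$.
Their spherical-harmonic components thus decay exponentially in $l$, and the
traces are analytic.
With these data, the Cauchy-Kovalevskaya theorem gives analytic solutions
$\psi_j^\pm$ of the outer and inner equations in a full shell.
The difference $w=\psi-\psi_j^\pm$ on the corresponding side, extended by
zero to the other side, is in $H^2$ and satisfies $|\nabla^2w|\le C|w|$.
Such a function cannot vanish on an open set without vanishing identically
\cite{Aronszajn}, so $w=0$.
Because Eq.~(\ref{system}) is linear here, the Neumann series in $\omega$
and the Cauchy-Kovalevskaya majorants involve only the bounds on the
coefficients.
The constants are therefore uniform, which proves the claim.

The third step separates $f=\chi\psi$ into smooth parts.
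Decrease $h$ so that the shells $|r-b_j|\le h$ are disjoint, avoid the
origin, and lie where $\chi=1$.
Let $\tau_j$ be a cutoff built by repeated convolution, like $\chi$, that
equals one for $|r-b_j|<h/4$ and zero for $|r-b_j|>3h/4$.
For $j\le s$ set
\begin{equation}
F_j=\tau_j\,\frac{\psi_j^--\psi_j^+}{b_j-r}.
\end{equation}
The numerator vanishes at $r=b_j$, so the quotient is analytic and obeys
Eq.~(\ref{analytic}).
Define $F_{s+1}$ by
\begin{equation}
f=\sum_{j=1}^{s+1}(b_j-r)_+F_j ,
\label{split}
\end{equation}
and set it to zero for $r\ge r_c$.
Close to $r=b_j$ we have $(r_c-r)F_{s+1}=\psi_j^+$ on both sides, so the
singularity has been removed.
Also, $r_c-r\ge\delta$ on the support of $F_{s+1}$.
Thus every lifted $F_j$ is locally a sum of products of cutoffs with
functions that obey Eq.~(\ref{analytic}).

Along a straight line in $y$, the position ${\bf x}$ is a quadratic
polynomial.
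The $k$th derivative of a lifted cutoff is therefore a sum, over $a\le k/2$,
of derivatives of the original cutoff of order $k-a$ along bounded vectors,
with coefficients $k!/[a!(k-2a)!]\le\binom{k}{a}k^a$.
For $k\le p$ this sum is at most $(Cp)^k$.
Leibniz's rule and $k!\le p^k$ then give, for each $F=F_j$ and any unit
vector $\hat u\in\mathbb{R}^4$,
\begin{equation}
|(\hat u\cdot\nabla_y)^kF|\le C\kappa\,(C_1p)^k,\qquad k\le p,
\label{tame}
\end{equation}
with $1\le C_1\le C$.

The fourth step approximates $F$ by a polynomial.
Since $F$ is supported in $|y|^2<r_c$, its Fourier transform obeys
\begin{equation}
|\hat F(\xi)|\le C\kappa\min\left[1,(C_1p/|\xi|)^p\right].
\end{equation}
Put $K=eC_1p$.
As $p\ge6$, dropping the wave vectors $|\xi|>K$ changes $F$ and its gradient
by at most $C\kappa K^5e^{-p}$.
In the remaining integral, replace $e^{i\xi\cdot y}$ by its Taylor
polynomial of degree $2q$, where $q$ is the least integer with
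$2q\ge\max(p,e^2K\sqrt{r_c})$.
For $|y|^2\le r_c$, the Taylor remainder and its gradient are at most
\begin{equation}
K\,\frac{(K\sqrt{r_c})^{2q}}{(2q)!}\le Ke^{-2q}\le Ke^{-p}.
\end{equation}
Integration over $|\xi|\le K$ yields a polynomial of degree at most $2q$
that approximates $F$ and its gradient on that ball within
$C\kappa p^5e^{-p}$.

Averaging this polynomial over the phase rotations $y\to e^{i\theta}y$ does
not increase the error, because they are isometries that leave $F$
unchanged.
The average is a polynomial of degree at most $q$ in the products
$\bar y_ay_b$, and hence in $x_1,x_2,x_3$, and $r$.
It is therefore a combination of the functions $r^kY_{lm}$ with
$l\le k\le q$.
The identity $\int|\nabla_xu|^2d^3x=\pi^{-1}\int|\nabla_yu|^2d^4y$ carries
the error bound over to the norm $\|\cdot\|_1$ on $r<r_c$.
Multiplication by $(b_j-r)_+$ is bounded in this norm, so substitution in
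Eq.~(\ref{split}) proves Eq.~(\ref{approx}).

We can now sum over states and atoms.
By Eq.~(\ref{form}),
\begin{equation}
\sum_{i\le M}\sum_I\kappa_{iI}^2\le z\sum_{i\le M}\|\psi_i\|_1^2
\le4z\mu M\le CN .
\end{equation}
This is why the constants are independent of $N$, however delocalized the
states may be.
For the set (\ref{poly}), the right side of Eq.~(\ref{local}) is thus at
most $Cp^{10}e^{-2p}\le Ce^{-p}\le CP$.
The set has at most $Cp^3$ functions, so $\mathcal{H}\le CPp^3$.
The generated basis minimizes $\mathcal{H}$, and Eq.~(\ref{enthalpy})
follows.
Both $\Delta$ and $PV$ are nonnegative, so $n\le Cp^3$ and
$\Delta\le Cp^3e^{-p}\le Ce^{-p/2}$.
This proves Eq.~(\ref{rate}).

The same proof gives two forms of transferability.
If $T_l$ is averaged over a family of reference systems with common
constants, Eqs.~(\ref{certificate})--(\ref{rate}) hold for the mean error of
a single basis, whatever the size of the family.
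In addition, the explicit set (\ref{poly}) needs no reference system.
It gives $\Delta\le Ce^{-cq}$, and hence the same exponential rate, for
every system that meets our assumptions.

The result also holds at fixed electron number.
By Eq.~(\ref{ritz}), the bound on $N\Delta$ then applies to
$\sum_{i\le M}(\epsilon_i^X-\epsilon_i)$ after multiplication by
$\epsilon_M^X/\mu$.
This factor is at most $C$ if we add a fixed set of smooth shells of range
$d/2$, with at least $M/N$ orbitals per atom.
Such shells do not overlap between atoms, so they span at least $M$
dimensions of bounded energy.

Large atomic bases become nearly linearly dependent in solids \cite{Yu}.
Our bounds do not rely on the large coefficients that this permits.
Normalize the orbitals in $\|\cdot\|_1$ and add $\eta=Pv$ to the diagonal of
the Hamiltonian matrix, whose spectrum then lies in $[\eta,Az+\eta]$.
This amounts to replacing each $u\in X$, with coefficient vector ${\bf c}$,
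by the pair $(u,\sqrt\eta\,{\bf c})$, and extending $H^{-1}$ by zero on the
second component.
Equation (\ref{ritz}) still holds, with $\eta|{\bf c}_i|^2$ added to the
squared error of each trial function.
Our trial functions have
$\sum_i|{\bf c}_i|^2\le\sum_{i,I}\|f_{iI}\|_1^2\le CNp^2$.
The bound on $\Delta$ grows by at most $CPp^2$, and
Eqs.~(\ref{enthalpy}) and (\ref{rate}) remain valid.

So far the potential has been given.
Consider now a self-consistent Kohn-Sham ground state with occupations $o_i$
and a strictly positive density $\rho$.
Suppose that the ionic potential and the projectors satisfy
Eq.~(\ref{regular}).
Suppose also that the local exchange-correlation energy density is analytic
for $\rho>0$ and bounded in magnitude by a multiple of $1+\rho^2$.
In this paragraph the constants may depend on the cell and on the state.
The real occupied orbitals and the Hartree potential are bounded, and
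together they solve a system of the form (\ref{system}), which is analytic
in each zone after lifting.
Bounded weak solutions of such a system are analytic \cite{Morrey}, and the
argument at the matching spheres applies to it unchanged.
The self-consistent potential therefore satisfies Eq.~(\ref{regular}).
For small $P$, symmetric orthonormalization of our trial functions gives
orbitals $\psi_i+u_i\in X$ with $\sum_i\|u_i\|_1^2\le CPp^3$.
Their total energy exceeds the exact one by
\begin{equation}
\sum_io_i\langle u_i|H-\epsilon_i|u_i\rangle
+O\!\left(\|\delta\rho\|_{L^2}^2\right),
\end{equation}
where the last term collects the Hartree and exchange-correlation
remainders.
The Sobolev embedding in $L^4$ gives
$\|\delta\rho\|_{L^2}^2\le C\sum_i\|u_i\|_1^2$.
By the variational principle, the error in the self-consistent total energy
also obeys Eqs.~(\ref{enthalpy}) and (\ref{rate}).

It remains to ask whether another basis could do substantially better.
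Fix any geometry and any local potential that meet our assumptions, with
$\epsilon_1<\mu$.
The lowest state $\psi_1$ is then strictly positive.
From here on the constants may depend on this system.
If $\gamma$ projects on the approximate occupied states, then
$N\Delta=\sum_i(\epsilon_i-\mu)\langle\psi_i|\gamma|\psi_i\rangle
-\sum_{i\le M}(\epsilon_i-\mu)$.
Every $i$ contributes a nonnegative amount, and keeping only $i=1$ gives
\begin{equation}
N\Delta\ge(\mu-\epsilon_1)\min_{u\in X}\|\psi_1-u\|_{L^2}^2 .
\label{lower}
\end{equation}
If $r_c<r_0$, all orbitals vanish on a fixed open set, and $\Delta\ge c$
however many are used.
The covering radius is thus the exact threshold for convergence.
Table \ref{radii} lists it for the solids studied by Anglada {\em et al.}

\begin{table}[t]
\caption{Covering radius $r_0$, obtained from the structure and the
experimental lattice parameter $a$ quoted in Ref.~[\onlinecite{Anglada}].
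A common orbital range is assumed for Mg and O.}
\label{radii}
\begin{tabular}{lcccc}
\hline\hline
 & Structure & $a$ (\AA) & $r_0/a$ & $r_0$ (\AA)\\
\hline
Si  & diamond  & 5.43 & $\sqrt3/4$ & 2.35\\
Au  & fcc      & 4.08 & $1/2$      & 2.04\\
Pb  & fcc      & 4.95 & $1/2$      & 2.48\\
MgO & rocksalt & 4.21 & $\sqrt3/4$ & 1.82\\
\hline\hline
\end{tabular}
\end{table}

To test the exponent we use a dimension count, as in the theory of
Kolmogorov widths \cite{Pinkus}.
Let ${\bf x}_0$ be a point at distance $r_0$ from its nearest center.
Put $\theta_a={\bf g}_a\cdot({\bf x}-{\bf x}_0)$, where the ${\bf g}_a$ are
the primitive reciprocal vectors of the cell.
Choose $\theta_0<\pi/4$ so that the box $|\theta_a|<\theta_0$ stays farther
than $d/4$ from all centers.
For each integer $\nu\ge1$, consider the $\nu^3$ periodic functions
\begin{equation}
Q_{\bf j}=\prod_{a=1}^3\mathcal{P}_{j_a}
\!\left(\frac{\sin\theta_a}{\sin\theta_0}\right),
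\qquad 0\le j_a<\nu,
\end{equation}
where $\mathcal{P}_j$ is a Legendre polynomial.
They are orthogonal on the box with the weight $\prod_a\cos\theta_a$, and
their squared norms are at least $c\nu^{-3}$.
Within unit complex distance of real space they are bounded by $e^{C\nu}$.
For a large constant $B$, the function $w=1+e^{-B\nu}Q_{\bf j}$ therefore
satisfies $|w-1|\le1/2$ there.
Direct substitution shows that $\psi_1w$ is the lowest state, with the same
energy $\epsilon_1$, of the potential
\begin{equation}
U_{\nu{\bf j}}=U+\frac{\nabla^2w}{2w}
+\frac{\nabla\psi_1\cdot\nabla w}{\psi_1w}.
\end{equation}
These potentials satisfy Eq.~(\ref{regular}) with a common constant, since
$r\nabla\psi_1\cdot\nabla w$ lifts to
$\frac14\nabla_y\psi_1\cdot\nabla_yw$.
Increasing $B$ brings them all as close to $U$ as desired.
We give $U_{\nu{\bf j}}$ the weight $2^{-\nu}\nu^{-3}$ and denote the mean
error over this family by $\bar\Delta$.

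Take any basis, with arbitrary shapes and individual ranges, and let $n'$ of
its functions be nonzero on the box.
Then $n'\le Nn$.
For atom-centered orbitals we also have $n'\le CV$, since only ranges above
$d/4$ reach the box.
On the box, let $Y$ be the span of the constants and of the basis functions
divided by $\psi_1$, so that $\dim Y\le n'+1$.
By Eq.~(\ref{lower}), the error for $U_{\nu{\bf j}}$ is at least
$ce^{-2B\nu}$ times the squared weighted distance from $Q_{\bf j}$ to $Y$.
By Bessel's inequality, the squared distances of the normalized $Q_{\bf j}$
to $Y$ add up to at least $\nu^3-n'-1$.
Choosing the least $\nu$ with $\nu^3\ge2(n'+1)$ gives
$\bar\Delta\ge c\,2^{-\nu}\nu^{-3}e^{-2B\nu}$.
Hence
\begin{equation}
\bar\Delta\ge c\exp(-Cn^{1/3})
\label{optimal}
\end{equation}
for every basis, atomic or not.

For atom-centered orbitals, Eq.~(\ref{optimal}) also holds with $V$ in place
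of $n$.
Either $CV^{1/3}\ge\frac12\ln(1/P)$ or $\bar\Delta\ge c\sqrt P$, and in both
cases $\bar\Delta+PV\ge cP\ln^3(1/P)$.
Together with Eq.~(\ref{enthalpy}), applied to the same family, this gives
\begin{equation}
cP\ln^3(1/P)\le\inf\,(\bar\Delta+PV)\le CP\ln^3(1/P).
\end{equation}
The infimum runs over the numbers, shapes, and individual radii of the
orbitals.
For this family, even an exact minimization of the true enthalpy could
improve on our diagonalization by at most a constant factor.

The lower bound concerns a basis that must serve a family of potentials.
A basis tailored to one system may do better.
Our scheme requires converged reference states, and independence of $N$ has
been proved for the band energy, not for the self-consistent total energy.
The constants have not been optimized, and we make no claim about
performance at double-$\zeta$ size, which only calculations can decide.

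To summarize, a pressure threshold on the eigenvalues of a radial operator
generates finite-range atomic orbitals with a guaranteed error and without a
nonlinear search.
A band-energy accuracy $\varepsilon$ per atom needs
$O(\ln^3(1/\varepsilon))$ orbitals per atom, for metals and insulators of any
size, with pseudopotentials or with all electrons.
This growth is the slowest possible for a transferable basis, and the range
need only exceed the covering radius.

\begin{thebibliography}{99}

\bibitem{KohnSham} W. Kohn and L. J. Sham, Phys. Rev. {\bf 140}, A1133
(1965).

\bibitem{Goedecker} S. Goedecker, Rev. Mod. Phys. {\bf 71}, 1085 (1999).

\bibitem{Sankey} O. F. Sankey and D. J. Niklewski, Phys. Rev. B {\bf 40},
3979 (1989).

\bibitem{Artacho} E. Artacho {\em et al.}, Phys. Status Solidi B {\bf 215},
809 (1999).

\bibitem{Junquera} J. Junquera, \'O. Paz, D. S\'anchez-Portal, and
E. Artacho, Phys. Rev. B {\bf 64}, 235111 (2001).

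\bibitem{Anglada} E. Anglada, J. M. Soler, J. Junquera, and E. Artacho,
Phys. Rev. B {\bf 66}, 205101 (2002); arXiv:cond-mat/0207548.

\bibitem{Ozaki} T. Ozaki and H. Kino, Phys. Rev. B {\bf 69}, 195113 (2004).

\bibitem{Blum} V. Blum {\em et al.}, Comput. Phys. Commun. {\bf 180}, 2175
(2009).

\bibitem{Spillage} M. Chen, G.-C. Guo, and L. He, J. Phys.: Condens. Matter
{\bf 22}, 445501 (2010); P. Lin, X. Ren, and L. He, Phys. Rev. B {\bf 103},
235131 (2021).

\bibitem{Cances} E. Canc\`es, G. Dusson, G. Kemlin, and L. Vidal,
arXiv:2207.12190.

\bibitem{Huang} Y. Huang, Z. Jin, L. Zhang, and M. Chen, arXiv:2603.13995.

\bibitem{Pan} Z. Pan and R. Zhao, arXiv:2612.06965.

\bibitem{Bachmayr} M. Bachmayr, H. Chen, and R. Schneider, Numer. Math.
{\bf 128}, 137 (2014).

\bibitem{Dupuy} M.-S. Dupuy, G. Dusson, and I.-M. Lygatsika,
arXiv:2410.04943.

\bibitem{ChenSchneider} H. Chen and R. Schneider, Commun. Comput. Phys.
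{\bf 18}, 125 (2015).

\bibitem{Maday} Y. Maday and C. Marcati, arXiv:1810.09010 and
arXiv:1912.07483.

\bibitem{KB} L. Kleinman and D. M. Bylander, Phys. Rev. Lett. {\bf 48}, 1425
(1982).

\bibitem{KS} P. Kustaanheimo and E. Stiefel, J. Reine Angew. Math.
{\bf 218}, 204 (1965).

\bibitem{TM} N. Troullier and J. L. Martins, Phys. Rev. B {\bf 43}, 1993
(1991).

\bibitem{Hormander} L. H\"ormander, {\em The Analysis of Linear Partial
Differential Operators I} (Springer, Berlin, 1983), Sec. 1.4.

\bibitem{Almlof} J. Alml\"of and P. R. Taylor, J. Chem. Phys. {\bf 86}, 4070
(1987).

\bibitem{Natural} D. Vanfleteren {\em et al.}, arXiv:1111.0892;
T. Ozaki {\em et al.}, arXiv:1809.05637;
A. O. Lara, J. J. Talbot, Z. Wang, and M. Head-Gordon, arXiv:2512.00118.

\bibitem{GFEM} J. M. Melenk and I. Babu\v{s}ka, Comput. Methods Appl. Mech.
Eng. {\bf 139}, 289 (1996); I. Babu\v{s}ka and R. Lipton, Multiscale Model.
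Simul. {\bf 9}, 373 (2011).

\bibitem{Knyazev} A. V. Knyazev and M. E. Argentati, SIAM J. Matrix Anal.
Appl. {\bf 31}, 1521 (2010).

\bibitem{Dunning} T. H. Dunning, Jr., J. Chem. Phys. {\bf 90}, 1007 (1989).

\bibitem{Fournais} S. Fournais, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof,
and T. {\O}stergaard S{\o}rensen, arXiv:0806.1004 and arXiv:0812.1429.

\bibitem{MorreyNirenberg} C. B. Morrey, Jr. and L. Nirenberg, Commun. Pure
Appl. Math. {\bf 10}, 271 (1957).

\bibitem{Angenent} S. B. Angenent, Proc. R. Soc. Edinburgh A {\bf 115}, 91
(1990).

\bibitem{Aronszajn} N. Aronszajn, J. Math. Pures Appl. {\bf 36}, 235 (1957).

\bibitem{Yu} J. Yu and H.-Z. Ye, arXiv:2611.14768.

\bibitem{Morrey} C. B. Morrey, Jr., Am. J. Math. {\bf 80}, 198 (1958).

\bibitem{Pinkus} A. Pinkus, {\em $n$-Widths in Approximation Theory}
(Springer, Berlin, 1985).

\end{thebibliography}

\end{document}
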